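# Exact timing of the Cherenkov flash and retrieval of the emitting electron state

Claude

*Autonomous unpublished manuscript*

## Abstract

The duration and arrival time of the Cherenkov photon emitted by an electron wave packet have so far been calculated in paraxial or recoil-free approximations. Here we obtain both exactly, to first order in the coupling, for a slit detector. The electron may be in a pure or mixed state of any shape and polarization, and dispersion and recoil are kept in full. We give the arrival-time shift in closed form and show that the attosecond quantum shift predicted earlier is cancelled by Berry connections. What remains is a zeptosecond delay due to the electron spin and a delay due to the photon helicity, which can exceed a hundred attoseconds at an oblique slit. The flash duration obeys two lower bounds that no shaping of the packet can evade, set by the bandwidth and by the recoil. Finally, we prove that the light alone determines the electron density matrix $\rho(\mathbf p+\mathbf q,\mathbf p)$, spin included, for all $\mathbf p$ and an open set of $\mathbf q$.

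## Introduction

A charge that outruns light in a medium emits a short flash of Cherenkov radiation. Frank [1] analysed its duration classically, including the broadening due to dispersion. The quantum theory in momentum space [2] supplies emission rates with recoil, but these do not say when the photon arrives.

Karnieli et al. [3] showed, neglecting recoil, that the spectral coherence of the light measures the probability density of the electron, and that the flash inherits the size of the packet. Karlovets et al. [4] included recoil and spreading through a paraxial Wigner function, for a Gaussian packet in a weakly dispersive medium. They predicted a flash duration proportional to the packet size, reaching 10 as or less, and a negative spreading time near the Cherenkov angle. They also predicted an attosecond shift of the arrival time, given by a derivative of the phase of the emission amplitude, and proposed to retrieve the packet length from the flash. A sequel [5] adds the magnetic field and dispersive media, and evaluates the Wigner function in near-field and paraxial approximations.

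Here we remove these approximations. For a slit detector, the photon wave function is confined to a curve in momentum space, and the arrival time is a derivative along that curve. This yields exact formulas for the mean and the variance. They contain the duration and spreading time of Ref. [4] as limits, and they change its conclusions about the shift and about attosecond flashes. We then extend the retrieval from the length [4] and the density [3] of the packet to its density matrix. Existing methods for this task, such as Ref. [6], act on the electron with a laser and then measure the electron.

## Results

### Photon arrival times at a slit

We set $\hbar=c=1$. The medium is homogeneous, isotropic and transparent in the detected band, with a smooth index $n(\omega)>1$. The photon has $k=|\mathbf k|=n\omega$, group index $n_g=dk/d\omega>0$ and velocity $\mathbf u=\hat{\mathbf k}/n_g$. The electron has energy $\varepsilon=\sqrt{m^2+\mathbf p^2}$ and velocity $\mathbf v=\mathbf p/\varepsilon$. Its wave function is a bispinor $\psi(\mathbf p)=\Lambda\psi(\mathbf p)$, where $\Lambda=(\varepsilon+\boldsymbol\alpha\cdot\mathbf p+\beta m)/2\varepsilon$. Primes denote the final electron.

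We use the same first-order $S$-matrix state as Refs. [4,5]. For a final momentum $\mathbf p'$, the detected field is

$$
\boldsymbol{\mathcal E}=\int d^3k\,F(\mathbf k)\,\delta(\varepsilon-\varepsilon'-\omega)\,V\psi(\mathbf p)\,e^{i\mathbf k\cdot\mathbf r-i\omega t},\qquad V=\Pi\,\Lambda'\boldsymbol\alpha\Lambda,\quad \mathbf p=\mathbf p'+\mathbf k. \tag{1}
$$

The real function $F$ contains the mode normalization and the acceptance of the detector. The projector $\Pi$ is $\Pi_\lambda=\mathbf e_\lambda\mathbf e_\lambda^\dagger$ if the photon helicity $\lambda=\pm1$ is selected, and $\Pi_++\Pi_-$ otherwise. Equation (1) involves no phase conventions.

The detector is a long slit parallel to the $y$ axis at a position $(x,z)$, and the electron is not observed. The arrival-time distribution is $P(t)\propto\int d^3p'\,dy\,|\boldsymbol{\mathcal E}|^2$.

We take $F$ and $\psi$ smooth and compactly supported, with

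$$J\equiv\hat{\mathbf y}\cdot(\mathbf v\times\mathbf u)>0$$

on their support. For a beam along $z$, this means that the slit accepts light heading towards positive $x$. We write formulas for pure states. For a mixed state, each integral is summed over the ensemble.

At fixed $\mathbf p'$ and $k_y$, energy conservation leaves a single curve $\mathbf k(\omega)$. A dot will denote $d/d\omega$ along it. Its tangent is

$$
\mathbf l=\dot{\mathbf k}=\hat{\mathbf y}\times(\mathbf v-\mathbf u)/J,\qquad \mathbf l\cdot\mathbf u=\mathbf l\cdot\mathbf v=1. \tag{2}
$$

When the slit is normal to the emission plane, $\mathbf l$ is the vector $\mathbf l_0$ of Ref. [4]. The distribution is then, for any orientation of the slit, exactly (Supplementary Note 1)

$$
P(t)\propto\int d^3p'\,dk_y\left|\int d\omega\,f\,e^{-i\omega t}\right|^2,\qquad f=\frac FJ\,V\psi\,e^{i(k_xx+k_zz)}. \tag{3}
$$

### Shift of the photon arrival time

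Let $\hat{\mathbf x}=\Lambda\,i\partial_{\mathbf p}\,\Lambda$ be the operator of the electron's centre of charge at $t=0$. Define $G=V^\dagger V$, $H=\Lambda(V^\dagger\dot V-\dot V^\dagger V)\Lambda/2i$ and $d\mu=(F/J)^2d^3p'\,dk_y\,d\omega$. The mean arrival time is

$$
\bar t=\frac{\mathrm{Re}\int d\mu\,\psi^\dagger G\;\mathbf l\cdot(\mathbf r-\hat{\mathbf x})\psi}{\int d\mu\,\psi^\dagger G\psi}+\Delta t,\qquad 
\Delta t=\frac{\int d\mu\,\psi^\dagger H\psi}{\int d\mu\,\psi^\dagger G\psi}. \tag{4}
$$

The first term is the time of flight. Indeed, a point charge starting from $\mathbf x$ and emitting at time $t_e$ illuminates $\mathbf r=\mathbf x+\mathbf vt_e+\mathbf u(t-t_e)$, so Eq. (2) gives $t=\mathbf l\cdot(\mathbf r-\mathbf x)$.

Both matrices have closed forms (Supplementary Note 2). Let $\boldsymbol\sigma$ act on the rest-frame spin, and put

$$\mathbf S=m\boldsymbol\sigma+\frac{\mathbf p\,(\mathbf p\cdot\boldsymbol\sigma)}{\varepsilon+m},\qquad Q=|\mathbf p\times\hat{\mathbf k}|^2+\frac{k^2-\omega^2}{2}.$$

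For helicity $\lambda$,

$$
G_\lambda=\frac{Q+\lambda\,(k\,\boldsymbol\sigma\cdot\mathbf p-\omega\,\mathbf S\cdot\hat{\mathbf k})}{2\varepsilon\varepsilon'}, \tag{5}
$$

$$
H_\lambda=-\frac{1}{4\varepsilon^2\varepsilon'}\left\{\mathbf S\cdot\Big[\mathbf l\times\mathbf p+\Big(\hat{\mathbf k}\cdot\mathbf p'+\frac{\varepsilon\omega}{k}\Big)\hat{\mathbf k}\times\mathbf l\Big]+\lambda\Big[\frac{\varepsilon\omega(\varepsilon+\varepsilon')}{k^2}-\varepsilon'\Big]\,\mathbf p\cdot(\hat{\mathbf k}\times\mathbf l)\right\}. \tag{6}
$$

If the helicity is not selected, both expressions are summed over $\lambda$.

Reference [4] considers an electron of definite helicity, with $\mathbf l$ in the plane of $\mathbf p$ and $\mathbf k$. The mean of $\mathbf S$ is then parallel to $\mathbf p$, while $\mathbf l\times\mathbf p$ and $\hat{\mathbf k}\times\mathbf l$ are normal to the plane. Hence $\psi^\dagger H_\lambda\psi=0$, and *the shift vanishes exactly in this configuration*.

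The origin of the disagreement is visible in a single helicity channel. If the amplitude has phase $\zeta$ and the incoming basis bispinor is $\xi$, the shift is

$$
\dot\zeta-i\,\mathbf e_\lambda^\dagger\dot{\mathbf e}_\lambda+i\,\xi^\dagger\dot\xi. \tag{7}
$$

The shift of Refs. [4,5] is $\dot\zeta$ alone, which changes when the basis states are rephased. The second term is dropped in their paraxial expansion, and the third arises from the position of the incoming packet. Only the sum is invariant. The same structure is known for the side jump in impurity scattering [7].

Equation (6) does contain two physical delays. We evaluate them for $\omega\ll\varepsilon$ and a collimated beam along $z$, with photon angles $\theta,\phi$ and $\cos\theta=1/nv$.

The first is due to transverse spin. For $\phi=0$, constant $n$ and no helicity selection,

$$
\Delta t=\frac{n\,m}{2\varepsilon p\sin\theta}\,\langle\sigma_y\rangle. \tag{8}
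$$

For $v=0.7$, $n=1.5$ and full polarization, this is about $2\times10^{-21}$ s.

The second is due to the photon helicity and requires $\phi\ne0$. For an unpolarized electron,

$$
\Delta t=\frac{\lambda}{\omega}\,\cos\theta\tan\phi\;\frac{n_g-n\cos^2\theta}{n\sin^2\theta}. \tag{9}
$$

For fused silica at 800 nm ($n=1.453$, $n_g=1.467$), $v\approx1$ and $\phi=30^\circ$, this is $\pm170$ as. An attosecond shift therefore exists, but it is a classical wave effect. It corresponds to a displacement of the ray by $\lambda\cot\theta/k$ out of the emission plane, a spin Hall shift of the kind reviewed in Ref. [8].

### Flash duration and spreading

Let the helicity be unselected. Then $G=g\Lambda$ with $g=Q/\varepsilon\varepsilon'$, so $U=V/\sqrt g$ is an isometry on the electron spin states. Put $A=F\sqrt g/J$, and let $\langle\cdots\rangle$ denote the normalized average over $\psi$ with weight $g\,d\mu$. The variance of the arrival time is exactly (Supplementary Note 3)

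$$
\sigma_t^2=\big\langle|\hat\tau-\bar t\,|^2\big\rangle+\langle K\rangle,\qquad 
\hat\tau=\mathbf l\cdot(\mathbf r-\hat{\mathbf x})+\frac Hg,\qquad 
K=-\frac{\ddot A}{A}+\dot U^\dagger(1-UU^\dagger)\dot U. \tag{10}
$$

The first term is the weighted squared norm of $(\hat\tau-\bar t)\psi$. The matrix $K$ depends on neither the packet nor the position of the slit. Thus $\sigma_t^2$ is a quadratic polynomial in $x$ and $z$ at all distances.

Two bounds hold for every electron state. If the detected frequencies lie in an interval of width $\Delta\omega$, then

$$
\sigma_t\ge\pi/\Delta\omega, \tag{11}
$$

and the constant cannot be improved. A 10 as flash thus needs a band of at least 206 eV, and a 1 as flash needs 2 keV, however short the packet is.

The second bound compares two positions of the slit:

$$
\sigma_t(\mathbf r_1)\,\sigma_t(\mathbf r_2)\ge\tfrac12\big|(\mathbf r_1-\mathbf r_2)\cdot\langle\dot{\mathbf l}\rangle\big|, \tag{12}
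$$

where $\dot{\mathbf l}$ is fixed by $\dot l_y=0$ and

$$
\mathbf v\cdot\dot{\mathbf l}=-\frac{l^2-1}{\varepsilon},\qquad \hat{\mathbf k}\cdot\dot{\mathbf l}=\dot n_g-\frac{l^2-n_g^2}{k}. \tag{13}
$$

The group-velocity dispersion $\dot n_g$ drops out along the track, where only the recoil remains. If the spread of $\mathbf v$ is negligible in the average, two slits separated by $L$ along the beam obey

$$
\sigma_t(z)\,\sigma_t(z+L)\ge\frac{L\,\langle n_g^2-1\rangle}{2p}. \tag{14}
$$

Unlike the uncertainty relation of Ref. [3], this bound does not involve the momentum width of the packet. For 200 keV electrons, $n_g=1.5$ and $L=1$ cm, at least one of the two durations exceeds 160 as.

The results of Ref. [4] are contained in these formulas. For a packet with density $\propto e^{-r^2/a^2}$, their spreading time equals $2a^2l^2/[(\mathbf v-\mathbf u)\cdot\dot{\mathbf l}]$ at constant $n$, as substitution of Eq. (13) shows. Its negative value at the Cherenkov angle is the negative sign of the recoil chirp $\mathbf v\cdot\dot{\mathbf l}$.

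For the duration, let $m\to\infty$ at fixed velocity and packet shape. Let $\mathsf C$ be the position covariance matrix of the packet and $X$ the distance from its mean track to the slit. Equation (10) becomes

$$
\sigma_t^2=\langle\mathbf l\cdot\mathsf C\,\mathbf l\rangle+X^2\,\mathrm{Var}(l_x)+\langle\dot A^2/A^2\rangle+\langle|\dot{\mathbf e}_\theta|^2\rangle
\;\ge\;\langle\mathbf l\cdot\mathsf C\,\mathbf l\rangle+\big|X\langle\dot l_x\rangle\big|, \tag{15}
$$

where $\mathbf e_\theta$ is the Cherenkov polarization vector. For $\mathbf l=n\hat{\mathbf k}$ and $\mathsf C=a^2/2$, the first term gives the duration $na/\sqrt2$ of Ref. [4]. The second is Frank's dispersive broadening [1]. The last two come from the variation of the spectral amplitude and the polarization across the band.

For silica near 800 nm, $\dot n_g\approx36\ \mathrm{fs^2/mm}$, which gives $\dot l_x\approx50\ \mathrm{fs^2/mm}$ at $\phi=0$ and $v\approx1$. One millimetre from the track, the flash therefore lasts at least 7 fs unless the chirp is compensated optically.

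### Retrieval of the electron state

The duration depends on only a few moments of the packet, but the light carries more. Let $\rho(\mathbf p_1,\mathbf p_2)$ be the electron density matrix, a $2\times2$ matrix in spin. With the electron traced out, the photon density matrix is, up to known factors,

$$
\Gamma^{ab}(\mathbf k_1,\mathbf k_2)=\int d^3p'\,\delta(\varepsilon_1-\varepsilon'-\omega_1)\,\delta(\varepsilon_2-\varepsilon'-\omega_2)\;\mathrm{tr}\big[V_2^{b\dagger}V_1^a\,\rho(\mathbf p_1,\mathbf p_2)\big]. \tag{16}
$$

Here $\mathbf p_i=\mathbf p'+\mathbf k_i$. The matrix $V_i^a$ is the vertex for linear polarization $a$, parallel or perpendicular to the plane of $\mathbf k_1$ and $\mathbf k_2$.

Assume normal dispersion, $n_g\ge n$. Choose two wave vectors $\mathbf k_1^0,\mathbf k_2^0$ inside the band that satisfy $\omega=\mathbf k\cdot\mathbf v_0$, are coplanar with the beam velocity $\mathbf v_0$, and lie on opposite sides of it. Put $\mathbf q=\mathbf k_1^0-\mathbf k_2^0$. In Supplementary Note 4 we prove the following.

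*There is an $\eta>0$ such that, if $k_1^0,k_2^0<\eta m$ and $\rho$ is continuous and supported on velocities with $|\mathbf v-\mathbf v_0|<\eta$, then $\Gamma$ uniquely determines the matrix $\rho(\mathbf p+\mathbf q,\mathbf p)$ for every $\mathbf p$. The admissible $\mathbf q$ fill an open set in three dimensions.*

The smallness conditions are hypotheses only, and the recoil is treated exactly. The spatial density obtained in Ref. [3] corresponds to the integral $\int d^3p\,\mathrm{tr}\,\rho(\mathbf p+\mathbf q,\mathbf p)$. Here the integrand itself is recovered, together with its spin structure. For a pure state, this gives the amplitude, phase and spin of $\psi$ on an open region, up to one constant factor.

Some restriction on $\mathbf q$ is unavoidable, since Eq. (16) contains no coherences with $|\mathbf q|>2k_{\max}$, where $k_{\max}$ is the largest detected wave number. The statement concerns uniqueness, and we claim no stability against noise.

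## Conclusions

We have obtained the mean arrival time and the duration of the Cherenkov flash without paraxial, Gaussian, weak-dispersion or small-recoil approximations. The arrival-time shift is governed by the electron spin and the photon helicity, and it vanishes in the configuration for which an attosecond quantum delay had been predicted. A short packet does not by itself produce a short flash, because bandwidth, dispersion and recoil each impose a lower limit. The coherence of the light nevertheless encodes the electron density matrix in all six momentum variables.

These results concern the radiation field, to first order in the coupling, in an unbounded lossless medium. Boundaries, absorption, multiple scattering and the bound field of the electron are not included. In a real radiator they may mask the smaller effects, in particular those of Eqs. (8) and (14).

## Supplementary Note 1: The distribution and its mean

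Fix $\mathbf p'$ and $k_y$. The map $(k_x,k_z)\mapsto(\omega,\varepsilon-\varepsilon'-\omega)$ has Jacobian $u_xv_z-u_zv_x=J$.

Given $\omega$ and $\varepsilon$, both $k$ and $\mathbf p'\cdot\mathbf k$ are fixed, so $(k_x,k_z)$ lies on the intersection of a circle and a line. The two solutions have opposite signs of $J\propto\hat{\mathbf y}\cdot(\mathbf p'\times\mathbf k)$. Only one has $J>0$, and therefore

$$\boldsymbol{\mathcal E}=\int dk_y\,d\omega\,f\,e^{ik_yy-i\omega t}.$$

Parseval's identity in $y$ gives Eq. (3). Differentiating $\omega(\mathbf k)=\omega$ and $\varepsilon(\mathbf p'+\mathbf k)=\varepsilon'+\omega$ gives Eq. (2).

The function $f$ is smooth and compactly supported in $\omega$, so multiplication by $t$ corresponds to $-i\,d/d\omega$. With all integrals taken over $d^3p'\,dk_y\,d\omega$ and $N=\int|f|^2$,

$$
N\bar t=\mathrm{Re}\int f^\dagger(-i\dot f),\qquad N\sigma_t^2=\int|-i\dot f-\bar tf|^2. \tag{17}
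$$

Along the curve $\dot{\mathbf p}=\mathbf l$, so $\Lambda\dot\psi=-i\,\mathbf l\cdot\hat{\mathbf x}\,\psi$. Since $V=V\Lambda$,

$$
-i\dot f=e^{i(k_xx+k_zz)}\Big\{\frac FJ\big[V\,\mathbf l\cdot(\mathbf r-\hat{\mathbf x})\psi-i\dot V\psi\big]-i\,\frac{d(F/J)}{d\omega}\,V\psi\Big\}.
$$

The last term does not contribute to the real part in Eq. (17). The other two give Eq. (4).

## Supplementary Note 2: Closed form of the shift

We use the basis $\xi=\sqrt{(\varepsilon+m)/2\varepsilon}\;\big(1,\ \boldsymbol\sigma\cdot\mathbf p/(\varepsilon+m)\big)^T$ and write $\boldsymbol\alpha=\gamma_5\boldsymbol\Sigma$. Between $\xi^\dagger$ and $\xi$, the Dirac matrices reduce as follows:

$$
\boldsymbol\alpha\to\frac{\mathbf p}{\varepsilon},\quad \beta\to\frac m\varepsilon,\quad \gamma_5\to\frac{\boldsymbol\sigma\cdot\mathbf p}{\varepsilon},\quad \boldsymbol\Sigma\to\frac{\mathbf S}{\varepsilon},\quad \beta\gamma_5\to0,
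$$

$$
\beta\boldsymbol\Sigma\to\boldsymbol\sigma-\frac{\mathbf p(\mathbf p\cdot\boldsymbol\sigma)}{\varepsilon(\varepsilon+m)},\qquad \beta\boldsymbol\alpha\cdot\mathbf l\to\frac{i\boldsymbol\sigma\cdot(\mathbf l\times\mathbf p)}{\varepsilon}=\frac{i\,\mathbf S\cdot(\mathbf l\times\mathbf p)}{m\varepsilon}.
$$

Write $\mathbf e=\mathbf e_\lambda$. Then $(\boldsymbol\alpha\cdot\mathbf e)^2=0$ and $(\boldsymbol\alpha\cdot\mathbf e)(\boldsymbol\alpha\cdot\mathbf e^*)=1+\lambda\boldsymbol\Sigma\cdot\hat{\mathbf k}$. Hence

$$
N_\lambda\equiv2\varepsilon'(\boldsymbol\alpha\cdot\mathbf e)\Lambda'(\boldsymbol\alpha\cdot\mathbf e^*)=\big(\varepsilon'-\beta m-(\hat{\mathbf k}\cdot\mathbf p')\,\boldsymbol\alpha\cdot\hat{\mathbf k}\big)\big(1+\lambda\boldsymbol\Sigma\cdot\hat{\mathbf k}\big).
$$

Reducing $G_\lambda=\Lambda N_\lambda\Lambda/2\varepsilon'$ and using $\varepsilon\varepsilon'-\mathbf p\cdot\mathbf p'-m^2=(k^2-\omega^2)/2$ gives Eq. (5).

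Because $\Lambda'$ is constant along the curve, $\dot V$ has two terms.

*Electron term.* We have $\dot\Lambda\Lambda=(\boldsymbol\alpha\cdot\mathbf l-1)\Lambda/2\varepsilon$. This term therefore contributes $\Lambda[N_\lambda,\boldsymbol\alpha\cdot\mathbf l]\Lambda/(8i\varepsilon\varepsilon')$ to $H_\lambda$. With $\mathbf w=\hat{\mathbf k}\times\mathbf l$,

$$
[N_\lambda,\boldsymbol\alpha\cdot\mathbf l]=-2m\beta\boldsymbol\alpha\cdot\mathbf l-2i(\hat{\mathbf k}\cdot\mathbf p')\boldsymbol\Sigma\cdot\mathbf w+2\lambda\big(i\varepsilon'\boldsymbol\alpha\cdot\mathbf w-m\beta\gamma_5\,\hat{\mathbf k}\cdot\mathbf l\big).
$$

The contribution is

$$
-\frac{\mathbf S\cdot(\mathbf l\times\mathbf p)+(\hat{\mathbf k}\cdot\mathbf p')\,\mathbf S\cdot\mathbf w-\lambda\varepsilon'\,\mathbf p\cdot\mathbf w}{4\varepsilon^2\varepsilon'}. \tag{18}
$$

*Photon term.* Differentiating $\mathbf e\cdot\hat{\mathbf k}=0$ and $\mathbf e\cdot\mathbf e=0$ gives $\Pi_\lambda\dot\Pi_\lambda=-\mathbf b\,\hat{\mathbf k}^T$, where $\mathbf b=\Pi_\lambda\mathbf l/k$. This vector satisfies $\mathrm{Im}\,\mathbf b=\lambda\mathbf w/2k$ and $(\boldsymbol\alpha\cdot\mathbf b)(\boldsymbol\alpha\cdot\mathbf k)=-\lambda k\,\boldsymbol\Sigma\cdot\mathbf b$.

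The Dirac equation gives

$$\Lambda'(\boldsymbol\alpha\cdot\mathbf k)\Lambda=\omega\Lambda'\Lambda=\frac{\omega}{2\varepsilon'}(\varepsilon+\varepsilon'-\boldsymbol\alpha\cdot\mathbf k)\Lambda.$$

The photon term in $V^\dagger\dot V$ is thus $-\omega[(\varepsilon+\varepsilon')\mathbf p\cdot\mathbf b+\lambda k\,\mathbf S\cdot\mathbf b]/(2k\varepsilon\varepsilon')$. It contributes to $H_\lambda$ the amount

$$
-\frac{\omega\,[\lambda(\varepsilon+\varepsilon')\,\mathbf p\cdot\mathbf w+k\,\mathbf S\cdot\mathbf w]}{4k^2\varepsilon\varepsilon'}. \tag{19}
$$

The sum of Eqs. (18) and (19) is Eq. (6).

For Eq. (7), write $\psi=\xi c$ with a scalar $c$. Then $\mathbf l\cdot\hat{\mathbf x}$ acts on $c$ as $i\,d/d\omega+i\xi^\dagger\dot\xi$, and the field is proportional to $\mathbf e\,e^{i\zeta}c$. Inserting this in Eq. (17) gives Eq. (7).

If all momenta lie in the $xz$ plane, the helicity bispinors and the matrices $\boldsymbol\alpha\cdot\mathbf e^*$ can be chosen real, with $\mathbf e^\dagger\dot{\mathbf e}=0$. Every term of Eq. (7) then vanishes. The shift is therefore zero even if the final electron helicity is also selected.

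Equation (8) follows from Eq. (6) with $\mathbf l=n\hat{\mathbf k}$ and $Q=p^2\sin^2\theta$. For Eq. (9), use $\varepsilon\omega=kp\cos\theta$ and $\mathbf p\cdot\mathbf w=-p\,l_x\sin\theta\sin\phi$, together with the solution of Eq. (2),

$$
l_z=1/v,\qquad l_x=\frac{n_g-n\cos^2\theta}{\sin\theta\cos\phi}. \tag{20}
$$

## Supplementary Note 3: The variance and its bounds

Since $U^\dagger U=\Lambda$ and $\Lambda\dot\Lambda\Lambda=0$, the matrix $-i\Lambda U^\dagger\dot U\Lambda$ is Hermitian and equals $H/g$. Apart from an overall phase,

$$
-i\dot f-\bar tf=U\big[A(\hat\tau-\bar t)\psi-i\dot A\psi\big]-iA(1-UU^\dagger)\dot U\psi.
$$

The two terms are orthogonal. The squared norm of the first is

$$
A^2|(\hat\tau-\bar t)\psi|^2+\dot A^2|\psi|^2+A\dot A\,\frac{d|\psi|^2}{d\omega}.
$$

After integration by parts in $\omega$, its last two terms combine into $-A\ddot A|\psi|^2$. This proves Eq. (10).

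For fixed $\mathbf p'$ and $k_y$, the function $h=fe^{-i\omega\bar t}$ vanishes at both ends of the band. Wirtinger's inequality gives $\int|\dot h|^2d\omega\ge(\pi/\Delta\omega)^2\int|h|^2d\omega$. Integrating over $\mathbf p'$ and $k_y$ proves Eq. (11).

Next remove the factor $e^{i(k_xx+k_zz)}$ from $f$. The arrival time at $\mathbf r$ is then represented by the symmetric operator $T_{\mathbf r}=-i\,d/d\omega+\mathbf l\cdot\mathbf r$, with

$$[T_{\mathbf r_1},T_{\mathbf r_2}]=i\,\dot{\mathbf l}\cdot(\mathbf r_1-\mathbf r_2).$$

Robertson's uncertainty inequality gives Eq. (12). Equation (13) follows by differentiating $\mathbf p\cdot\mathbf l=\varepsilon$ and $\hat{\mathbf k}\cdot\mathbf l=n_g$. The latter relation also gives $l^2\ge n_g^2$, and hence Eq. (14).

As $m\to\infty$, the quantities $A$ and $\mathbf l$ become independent of the electron momentum, $H/g\to0$, and $U\to\pm\mathbf e_\theta$ times the identity in spin. The convergence is uniform on the compact supports, including derivatives. The averages over the packet and over the photon then factorize. Since $l_z$ is constant, Eq. (10) turns into the equality in Eq. (15).

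Integration by parts and the Cauchy–Schwarz inequality give

$$
|\langle\dot l_x\rangle|=2\big|\langle(\dot A/A)(l_x-\langle l_x\rangle)\rangle\big|\le2\sqrt{\langle\dot A^2/A^2\rangle\,\mathrm{Var}(l_x)}.
$$

The inequality in Eq. (15) follows from this and the inequality of arithmetic and geometric means.

Finally, take constant $n$ and let $\mathsf C\to0$ and $k_y\to0$ in Eq. (15). Only $\langle\dot A^2/A^2\rangle$ survives. It tends to $(\pi/\Delta\omega)^2$ as $A$ approaches a half-period of a sine, so Eq. (11) is sharp.

## Supplementary Note 4: Uniqueness of the electron state

We adapt Cormack's angular decomposition of the Radon transform [9].

*Coordinates.* Fix $\mathbf q$ and take it as the polar axis. For $\mathbf p_1-\mathbf p_2=\mathbf q$, define $(b,\chi,w)$ by

$$
\frac{\mathbf p_1+\mathbf p_2}{\varepsilon_1+\varepsilon_2}=(b\cos\chi,\ b\sin\chi,\ w).
$$

Then $\varepsilon_1-\varepsilon_2=wq$, and

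$$(\varepsilon_1+\varepsilon_2)^2(1-b^2-w^2)=4m^2+q^2(1-w^2),$$

so these are smooth coordinates. The support of $\rho$ lies within $\eta$ of $\mathbf v_0=(b_0,0,w_0)$. The segment from $\mathbf k_1^0$ to $\mathbf k_2^0$ crosses the ray along $\mathbf v_0$. Hence $b_0>0$, and $\mathbf k_{1,2}^0$ have the same azimuth as $\mathbf v_0$.

Fix $w$. The pairs with $\mathbf k_1-\mathbf k_2=\mathbf q$ and $\omega_1-\omega_2=wq$ are labelled by $\omega_1$ and their common azimuth $\phi$. They share a transverse component $k_\perp$. The difference of the two constraints in Eq. (16) restricts the integral to this value of $w$. The remaining constraint is exactly

$$
\cos(\chi-\phi)=\Phi(b,\omega_1)\equiv\frac{1}{bk_\perp}\Big[\omega_1-wk_{1\parallel}+\frac{\mathbf k_1\cdot\mathbf k_2-\omega_1\omega_2}{\varepsilon_1+\varepsilon_2}\Big]. \tag{21}
$$

*Monotonicity.* At $1/m=0$ and at the reference configuration,

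$$\Phi=1,\qquad \partial_b\Phi=-\frac1{b_0},\qquad \partial_{\omega_1}\Phi=\frac{1-\mathbf v_0\cdot\mathbf d}{b_0k_\perp},$$

where $\mathbf d=d\mathbf k_1/d\omega_1=d\mathbf k_2/d\omega_1$.

Let $\theta_{1,2}$ be the two Cherenkov angles. Then $\hat{\mathbf k}_i\cdot\mathbf d=n_{g,i}$ and $v_0n_{g,i}\ge1/\cos\theta_i>\cos\theta_i$. Expanding $\mathbf v_0$ in $\hat{\mathbf k}_1$ and $\hat{\mathbf k}_2$ gives

$$
\mathbf v_0\cdot\mathbf d=\frac{v_0n_{g,1}\sin\theta_2+v_0n_{g,2}\sin\theta_1}{\sin(\theta_1+\theta_2)}>1.
$$

Both derivatives of $\Phi$ are therefore negative, and they remain so for small $\eta$. The equation $\Phi(s,\omega_1)=1$ defines a smooth change of variable $\omega_1\mapsto s$. Its range covers an interval $[b_-,b_+]$ containing the support in $b$. On this interval, $1-\Phi$ equals $b-s$ times a smooth positive function.

*Reduction to Abel equations.* Express $\rho$ in a spin frame that rotates with $\chi$. By rotational invariance, Eq. (16) becomes

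$$
\Gamma(s,\phi)=\int db\,d\chi\;\delta\big(\cos(\chi-\phi)-\Phi\big)\,M(s,b,\chi-\phi)\,\rho(b,\chi).
$$

Here $M$ is the smooth linear map $\rho\mapsto\mathrm{tr}[V_2^{b\dagger}V_1^a\rho]$ between four-dimensional spaces, multiplied by a positive Jacobian.

Take the $j$th Fourier coefficients in $\phi$ and $\chi$. The kernel becomes

$$\frac{M(\vartheta)e^{ij\vartheta}+M(-\vartheta)e^{-ij\vartheta}}{\sin\vartheta},\qquad \vartheta=\arccos\Phi.$$

The numerator is even and analytic in $\vartheta$, so it is a smooth function of $\Phi$. Hence

$$
\Gamma_j(s)=\int_s^{b_+}\frac{\mathcal K_j(s,b)\,\rho_j(b)}{\sqrt{b-s}}\,db, \tag{22}
$$

where $\mathcal K_j$ is smooth and $\mathcal K_j(s,s)$ is a positive multiple of $M(s,s,0)$.

*Invertibility on the diagonal.* At $\vartheta=0$ all momenta are coplanar. Let $\boldsymbol\nu$ be the normal to their plane and put $\boldsymbol\pi=\mathbf p/(\varepsilon+m)$. For a real polarization vector $\mathbf e$, the vertex is a positive multiple of

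$$
\mathbf e\cdot(\boldsymbol\pi_i+\boldsymbol\pi')+i\boldsymbol\sigma\cdot\big[\mathbf e\times(\boldsymbol\pi_i-\boldsymbol\pi')\big].
$$

As $1/m\to0$, the matrix $V_i^\parallel$ tends to the nonzero scalar $\mathbf v\cdot\mathbf e_i$. The matrix $mV_i^\perp$ tends to a nonzero multiple of $\boldsymbol\sigma\cdot\mathbf B_i$, where $\mathbf B_i=\boldsymbol\nu\times m(\mathbf k_i\cdot\partial_{\mathbf p})\boldsymbol\pi$. The map $\partial\boldsymbol\pi/\partial\mathbf p$ is invertible and preserves the plane, so $\mathbf B_1$ and $\mathbf B_2$ are linearly independent.

After rescaling by powers of $m$, the four products $V_2^{b\dagger}V_1^a$ thus tend to nonzero multiples of

$$1,\qquad \boldsymbol\sigma\cdot\mathbf B_1,\qquad \boldsymbol\sigma\cdot\mathbf B_2,\qquad (\boldsymbol\sigma\cdot\mathbf B_2)(\boldsymbol\sigma\cdot\mathbf B_1).$$

These form a basis of the $2\times2$ matrices. By continuity, $M(s,s,0)$ is invertible on $[b_-,b_+]$ for small $\eta$. This condition does not depend on $j$.

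*Inversion.* Multiply Eq. (22) by $(s-s_0)^{-1/2}$ and integrate over $s_0<s<b_+$. The right-hand side becomes $\int_{s_0}^{b_+}\mathcal L_j(s_0,b)\rho_j(b)\,db$, with the smooth kernel

$$
\mathcal L_j(s_0,b)=\int_0^1\frac{\mathcal K_j\big(s_0+y(b-s_0),\,b\big)}{\sqrt{y(1-y)}}\,dy.
$$

Its diagonal value $\pi\mathcal K_j(s_0,s_0)$ is invertible. Differentiation in $s_0$ gives a Volterra equation of the second kind, which has a unique continuous solution. This determines every $\rho_j$ for every $w$, and hence $\rho(\mathbf p+\mathbf q,\mathbf p)$ for all $\mathbf p$.

*The set of $\mathbf q$.* Vary the two reference frequencies and the azimuth of the reference plane about $\mathbf v_0$. In that plane, the frequency derivatives of $\mathbf q$ are $(l_x(\omega_1),1/v_0)$ and $(l_x(\omega_2),-1/v_0)$, where $l_x>0$ is given by Eq. (20) at $\phi=0$. The azimuthal derivative is nonzero and normal to the plane. These three vectors are independent, and $\eta$ can be chosen locally uniformly. The admissible $\mathbf q$ therefore fill an open set.

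## References

[1] I. M. Frank, Duration of the flash in the Vavilov–Cherenkov effect, Usp. Fiz. Nauk **58**, 111 (1956).

[2] I. P. Ivanov, V. G. Serbo and V. A. Zaytsev, Quantum calculation of the Vavilov–Cherenkov radiation by twisted electrons, arXiv:1602.05099.

[3] A. Karnieli, N. Rivera, A. Arie and I. Kaminer, Light emission is fundamentally tied to the quantum coherence of the emitting particle, arXiv:2011.00623.

[4] D. Karlovets, A. Chaikovskaia, D. Grosman, D. Kargina, A. Shchepkin and G. Sizykh, Attosecond physics hidden in Cherenkov radiation, arXiv:2411.00212.

[5] D. V. Karlovets et al., Phase-space description of photon emission, arXiv:2512.21783.

[6] K. E. Priebe et al., Attosecond electron pulse trains and quantum state reconstruction in ultrafast transmission electron microscopy, arXiv:1706.03680.

[7] N. A. Sinitsyn, Q. Niu and A. H. MacDonald, Coordinate shift in the semiclassical Boltzmann equation and the anomalous Hall effect, arXiv:cond-mat/0511310.

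[8] K. Y. Bliokh and A. Aiello, Goos–Hänchen and Imbert–Fedorov beam shifts: an overview, arXiv:1210.8236.

[9] A. M. Cormack, Representation of a function by its line integrals, with some radiological applications, J. Appl. Phys. **34**, 2722 (1963).
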